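\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\title{The long time limit of spatially homogeneous solutions\\ of the Vlasov-Nordstr\"om-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spatially homogeneous Vlasov-Nordstr\"om-Fokker-Planck system without friction. A nonnegative initial measure launches a solution if and only if it integrates $(1+|p|)^{-1}$, and the solution is then unique and global. We prove that the particle density converges to a positive limit, and we find the exact rate in every weighted Lebesgue norm, from a natural class, in which the limit is finite. This answers the convergence question left open by Alc\'antara Felix, Calogero and Pankavich in the fully relativistic case. The limit is locally $C^{1,1}$ but in general not $C^2$. Together with the asymptote of the field, it determines the initial data.
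\end{abstract}

\section{Introduction}

The Vlasov-Nordstr\"om-Fokker-Planck (VNFP) system \cite{AC} couples a relativistic diffusion of particles to Nordstr\"om's scalar theory of gravity. For spatially homogeneous solutions, with no friction and all physical constants equal to one, it reads
\begin{align}
&\partial_tf=e^{2\phi}\,\nabla_p\cdot\left(\frac{e^{2\phi}I+p\otimes p}{\sqrt{e^{2\phi}+|p|^2}}\,\nabla_pf\right),\label{FP}\\
&\ddot\phi=-e^{2\phi}\int_{\R^3}\frac{f}{\sqrt{e^{2\phi}+|p|^2}}\,dp,\qquad t>0,\ p\in\R^3.\label{N}
\end{align}
Here $f(t,p)\ge0$ is the particle density and $\phi(t)$ is the gravitational potential. The spacetime metric is $e^{2\phi}$ times the Minkowski metric, and $e^\phi$ acts as an effective particle mass.

The closest earlier work is that of Alc\'antara Felix, Calogero and Pankavich \cite{ACP}; see also the thesis \cite{A}. Their main theorem gives a global solution for data $\fin\in L^1\cap H^1$ with finite first moment. It gives uniqueness under additional weighted $H^2$ assumptions. It also shows that $\phi$ lies between two decreasing linear functions and that $f$ does not tend to zero. For the ultra-relativistic equation, in which $e^{2\phi}$ is deleted from the diffusion matrix, they use an explicit solution formula to prove that $f$ converges in $L^\infty$ with error $O(\int_t^\infty e^{2\phi})$. They pose the corresponding question for \eqref{FP} as an open problem.

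Later work went in other directions. Calogero and Pankavich \cite{CP} studied the isotropic Einstein analogue. Duan, Liu and Yang \cite{DLY} treated the VNFP system with friction near an equilibrium. Chang, Liu and Yang \cite{CLY} proved that the solutions of \cite{ACP} are stable under small inhomogeneous perturbations; their main theorems concern the distance to the homogeneous solution, not its limit. Sample paths of a related diffusion in prescribed cosmological spacetimes are analyzed in \cite{An}.

In this paper we find the exact class of nonnegative data for which \eqref{FP}-\eqref{N} can be solved, and we prove uniqueness in the whole class. For every nonzero solution we show that $\phi(t)=b-at+o(1)$ with $a>0$, and that $f(t)$ approaches a limit $f_\infty>0$ at the exact rate $e^{-2at}$. For the data of \cite{ACP} this holds in $L^q$ for all $1\le q\le\infty$. We then find the optimal regularity of $f_\infty$ and prove that $(f_\infty,a,b)$ determines the solution. We do not obtain a closed formula for $f_\infty$, and we show that the ultra-relativistic formula of \cite{ACP} does not represent it in general.

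As in \cite{ACP}, the natural clock is $\tau=\int_0^te^{2\phi}$, which stops at a finite value $\tau_\infty$. The difficulty is that $e^{2\phi}\sim2a(\tau_\infty-\tau)$, so at $\tau_\infty$ the angular diffusion disappears and the coefficients become singular at $p=0$. To see the effect of the singularity, keep only the first order part of the operator and freeze $\nabla_pf$ at a vector $\xi$. Over a final interval of length $\sigma$, the density then changes by
\[
\int_0^\sigma\frac{3\,p\cdot\xi}{\sqrt{2a\sigma'+|p|^2}}\,d\sigma'=\frac3a\,p\cdot\xi\,\Big(\sqrt{2a\sigma+|p|^2}-|p|\Big).
\]
This function is $C^{1,1}$ near the origin but not $C^2$. We will prove that the true limit has exactly this singularity.

Section~\ref{sec:main} contains the main theorem and its proof. Section~\ref{sec:limit} studies the limit $f_\infty$. Computations with the diffusion matrix are collected in the appendix.

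\section{Main result}\label{sec:main}

Let $\jp=(1+|p|^2)^{1/2}$ and $\rho=\jp^{1/2}$. A weight $w=W(\rho)$ is called \emph{admissible} if $W$ is positive, of class $C^2$, and satisfies $|W'|+|W''|\le CW$. Examples are $\jp^k$ and $e^{k\rho}$ for $k\in\R$. Products and real powers of admissible weights are admissible. We set $\|g\|_{q,w}=\|wg\|_{L^q(\R^3)}$ and denote the corresponding space by $L^q_w$. For a nonnegative measure $\mu$ we write $\langle\mu,g\rangle=\int g\,d\mu$ and $\|\mu\|_{1,w}=\langle\mu,w\rangle$.

A \emph{solution} on $[0,T)$ with data $(\fin,\phi_{\rm in},\psi_{\rm in})$ consists of a vaguely continuous family of nonnegative Radon measures $f(t)$ and a function $\phi\in C^1([0,T))$ such that:
\begin{itemize}
\item $(f,\phi,\dot\phi)(0)=(\fin,\phi_{\rm in},\psi_{\rm in})$;
\item the right side of \eqref{N} is locally integrable on $[0,T)$;
\item both equations hold in the sense of distributions.
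\end{itemize}
Finally, $L_0=|p|\,\partial_{|p|}^2+3\,\partial_{|p|}$ denotes the ultra-relativistic operator.

\begin{theorem}\label{main}
Let $\phi_{\rm in},\psi_{\rm in}\in\R$ and let $\fin\ne0$ be a nonnegative Radon measure on $\R^3$.

{\rm(i)} A solution of \eqref{FP}-\eqref{N} exists on some interval if and only if
\begin{equation}\label{data}
\langle\fin,\jp^{-1}\rangle<\infty.
\end{equation}
In that case it is unique and global. For $t>0$ it is classical, and $f$ is positive and smooth in $p$.

{\rm(ii)} Assume \eqref{data}. Then $f(t)$ converges locally uniformly, and in $C^\infty_{\rm loc}(\R^3\setminus\{0\})$, to a function $f_\infty>0$. We have $\int f(t)\,dp=\int f_\infty\,dp=\fin(\R^3)\in(0,\infty]$. There are $a>0$ and $b\in\R$ such that
\begin{equation}\label{field}
\phi(t)=b-at-\frac{\kappa+o(1)}{4a^2}\,e^{2(b-at)},\qquad \kappa=\int_{\R^3}\frac{f_\infty}{|p|}\,dp\in(0,\infty).
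\end{equation}

{\rm(iii)} Let $1\le q\le\infty$ and let $w$ be admissible. Then $\|f_\infty\|_{q,w}<\infty$ if and only if $\|f(t_0)\|_{q,w}<\infty$ for some $t_0\ge0$. In that case
\begin{equation}\label{rate}
C^{-1}e^{-2at}\le\|f(t)-f_\infty\|_{q,w}\le Ce^{-2at}\quad\text{for all large }t.
\end{equation}
If in addition $q<\infty$, then
\begin{equation}\label{expansion}
f(t)=f_\infty-\frac{e^{2(b-at)}}{2a}\,L_0f_\infty+o(e^{-2at})\quad\text{in }L^q_w.
\end{equation}
This always applies with $q=1$, $w=\jp^{-1}$. It applies with $q=\infty$, $w=\jp^{k-1/2}$ whenever $\langle\fin,\jp^k\rangle<\infty$.
\end{theorem}

Since $\int_t^\infty e^{2\phi}\sim e^{2(b-at)}/(2a)$, the upper bound in \eqref{rate} with $q=\infty$, $w=1$ is the estimate asked for in \cite{ACP}. It holds if $\fin$ is bounded or has a finite moment of order $1/2$.

For the proof, which occupies the rest of this section, we use $\tau=\int_0^te^{2\phi}$ as the time variable and write a prime for $d/d\tau$. Put
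\[
s=e^{2\phi},\quad\psi=\dot\phi,\quad E=\sqrt{s+|p|^2},\quad D=\frac{sI+p\otimes p}{E},\quad B=\frac{3p}{E},
\]
\[
Lu=\nabla\cdot(D\nabla u)=D:\nabla^2u+B\cdot\nabla u,\qquad\Gamma(u,v)=D\nabla u\cdot\nabla v,\qquad\Gamma(u)=\Gamma(u,u).
\]
For tensors, $\Gamma$ is summed over the components. The system becomes
\begin{equation}\label{sys}
\partial_\tau f=Lf,\qquad s'=2\psi,\qquad\psi'=-H,\qquad H(\tau)=\langle f(\tau),1/E\rangle,
\end{equation}
and the original time is recovered from $t=\int_0^\tau d\tau'/s$. We denote by $\chi_R(p)=\chi_1(p/R)$ a smooth radial cutoff, equal to one for $|p|\le R$ and to zero for $|p|\ge2R$.

\subsection{The linear Fokker-Planck equation}

Let $s$ be a given positive Lipschitz function on $[0,T]$. In this subsection, constants $C$ depend on $T$ and $s$ only through upper bounds for these quantities. Constants $C_*$ may also depend on $\min s$ and on the Lipschitz constant of $s$.

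We construct solutions stochastically, as in \cite{ACP}. The $p$-derivatives of $B$ and $D^{1/2}$ of every positive order are bounded. Hence the diffusion with generator $L$ defines Markov operators $U(\tau,\tau')$, $\tau'\le\tau$, with the following property \cite{Ku}. If $g$ is smooth and bounded with all its derivatives, then $U(\cdot,\tau')g$ solves $\partial_\tau u=Lu$, $u(\tau')=g$, and has bounded $p$-derivatives of all orders. Similarly, $V(\cdot,\tau)g$ solves the backward equation $\partial_{\tau'}u+Lu=0$, $u(\tau)=g$. Statements about $U$ transfer to $V$ by reversing time.

By It\^o's formula,
\begin{equation}\label{duh}
u(\tau)=U(\tau,\tau')u(\tau')+\int_{\tau'}^\tau U(\tau,\sigma)\,[(\partial_\tau-L)u](\sigma)\,d\sigma
\end{equation}
whenever $u\in C^{1,2}$ and both $u$ and $(\partial_\tau-L)u$ grow at most polynomially. By localization and Fatou's lemma, every nonnegative supersolution satisfies $u(\tau)\ge U(\tau,\tau')u(\tau')$.

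An admissible weight satisfies $|Lw|\le Cw$ by \eqref{Aw}. Therefore $Uw\le Cw$ and $Vw\le Cw$. In particular $Ug$ and $Vg$ decay rapidly when $g\in C_c^\infty$, and integration by parts gives $\int g_1\,Ug_2=\int g_2\,Vg_1$. This identity extends to nonnegative Borel functions. For $q<\infty$, Jensen's inequality gives $\int w^q|Ug|^q\le\int|g|^q\,Vw^q$. For $q=\infty$ we use $Uw^{-1}\le Cw^{-1}$. Thus
\begin{equation}\label{Ubound}
\|Ug\|_{q,w}+\|Vg\|_{q,w}\le C\|g\|_{q,w},\qquad1\le q\le\infty.
\end{equation}

The next lemma is an estimate of Bernstein-Oleinik type, cf.\ \cite{OR}. That decreasing powers of $e^\phi$ act as damping was also exploited, in energy estimates, in \cite{CLY}.

\begin{lemma}\label{bern}
Let $u$ be a smooth solution of $\partial_\tau u=Lu$. Let $\theta_1,\dots,\theta_n\ge0$ and $Y=(Y_k)_{k=1}^n$, where $Y_k=E^{\theta_k}\nabla^ku$. Assume that all $\theta_k$ vanish, or that $s\in C^1$ and $s'=2\psi\le0$. Then
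\[
(\partial_\tau-L)|Y|^2\le C|Y|^2\sum_{1\le j\le k\le n}E^{(\theta_k-k)-(\theta_j-j)-1}.
\]
\end{lemma}

\begin{proof}
Differentiate the equation $k$ times. Estimate the terms containing $\nabla D$ by \eqref{Aol} and the other terms by \eqref{Ahom}. This gives
\[
|(\partial_\tau-L)\nabla^ku|\le CE^{-1/2}\,\Gamma(\nabla^ku)^{1/2}+C\sum_{j=1}^kE^{j-k-1}|\nabla^ju|.
\]
By \eqref{Abasic} we have $\partial_\tau E^\theta=\theta\psi E^{\theta-2}$, $|LE^\theta|\le CE^{\theta-1}$ and $\Gamma(E^\theta)\le CE^{2\theta-1}$. Hence $E^{\theta_k}\Gamma(\nabla^ku)^{1/2}\le\Gamma(Y_k)^{1/2}+CE^{-1/2}|Y_k|$, and
\[
\big|(\partial_\tau-L)Y_k-\theta_k\psi E^{-2}Y_k\big|\le CE^{-1/2}\,\Gamma(Y_k)^{1/2}+C\sum_{j=1}^kE^{(\theta_k-k)-(\theta_j-j)-1}|Y_j|.
\]
Insert this in the identity $(\partial_\tau-L)|Y|^2=2Y\cdot(\partial_\tau-L)Y-2\Gamma(Y)$. The terms containing $\psi$ are nonpositive, and those containing $\Gamma(Y_k)^{1/2}$ are absorbed by Young's inequality.
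\end{proof}

Take $n=2$ and $\theta_k=0$. Then \eqref{duh} and \eqref{Ubound} show, for $g$ smooth with bounded derivatives, that
\begin{equation}\label{testdecay}
\sum_{j=0}^2\|\nabla^jVg\|_{\infty,\jp}\le C_*\sum_{j=0}^2\|\nabla^jg\|_{\infty,\jp}.
\end{equation}

For interior estimates we use coordinates adapted to the operator. Let $G(p_0)$ be the square root of the matrix $D$ at $s=1$, $p=p_0$. Write $p=p_0+G(p_0)y$, and let $O(p_0)$ be the ellipsoid $|y|\le1/2$. Let $\cM g(p_0)$ be the average of $g$ over $O(p_0)$. The appendix shows that $L$ is uniformly elliptic in $y$ on $O(p_0)$, that its coefficients have bounded derivatives, and that these bounds do not depend on $p_0$. It also shows that
\begin{equation}\label{Mbound}
\|\cM g\|_{q,w}\le C\|g\|_{q,w},\qquad\|\cM g\|_{\infty,w\jp^{-1/2}}\le C\|g\|_{1,w}.
\end{equation}
For such operators, the $y$-derivatives of a solution at the top center of a cylinder are bounded by its $L^1$ norm on the cylinder. This follows from local boundedness and the Schauder estimates \cite{Li}. Set
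\[
N[u]=u+\Gamma(u)^{1/2}+|Lu|+\Gamma(Lu)^{1/2}+\jp^{-1}|\nabla^2u|.
\]
Since $\Gamma(g)\le C|\nabla_yg|^2$ and $|\nabla_p^jg|\le\langle p_0\rangle^{j/2}|\nabla_y^jg|$ at $y=0$, every smooth solution $u\ge0$ satisfies
\begin{equation}\label{interior}
N[u](\tau)+\jp^{-j/2}|\nabla^ju(\tau)|\le C_*(j,\delta)\int_{\tau-\delta}^\tau\cM u(\sigma)\,d\sigma,\qquad0<\delta<\tau\le T.
\end{equation}

By a weak solution of the linear equation we mean a vaguely continuous family of nonnegative measures which solves it in distributions and satisfies $\int_0^T\langle f,\jp^{-1}\rangle\,d\tau<\infty$.

\begin{proposition}\label{lin}
The equation $\partial_\tau f=Lf$ has a weak solution with $f(0)=\fin\neq0$ if and only if \eqref{data} holds. The solution is unique and is given by
\begin{equation}\label{rep}
\langle f(\tau),g\rangle=\langle\fin,V(0,\tau)g\rangle.
\end{equation}
The function $H$ is continuous. For $\tau>0$ the solution is positive and smooth in $p$, and its derivatives grow at most polynomially, locally uniformly in $\tau$.

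If $\|f(\tau_0)\|_{q,w}<\infty$, then $\|f(\tau)\|_{q,w}\le C\|f(\tau_0)\|_{q,w}$ for $\tau\ge\tau_0$. Moreover $N[f]$ is bounded in $L^q_w$ on compact subintervals of $(\tau_0,T]$. If $q=1$, it is also bounded there in $L^\infty_{w\jp^{-1/2}}$.
\end{proposition}

\begin{proof}
Let $f$ be a weak solution. We have $|L(\chi_R\jp^{-1})|\le C\jp^{-1}$ uniformly in $R\ge1$. Testing with this function and letting $R\to\infty$ shows that $\langle f(\tau),\jp^{-1}\rangle$, which is finite for some $\tau$, is finite and continuous on $[0,T]$. This proves the necessity of \eqref{data}. Together with vague continuity, it also proves that $H$ is continuous.

Next let $u\in C^{1,2}$ be such that $u$, $\nabla u$ and $(\partial_\tau+L)u$ are $O(\jp^{-1})$. Test with $\chi_Ru$. The error $uL\chi_R+2\Gamma(\chi_R,u)$ is $O(\jp^{-1})$ and is supported in $|p|\ge R$. Hence
\begin{equation}\label{test}
\langle f(\tau),u(\tau)\rangle-\langle\fin,u(0)\rangle=\int_0^\tau\langle f,(\partial_\tau+L)u\rangle\,d\sigma.
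\end{equation}
By \eqref{testdecay} we may take $u=V(\cdot,\tau)g$ with $g\in C_c^\infty$. This gives \eqref{rep} and uniqueness.

For existence, choose $0\le g_n\in C_c^\infty$ such that $\jp^{-1}g_n\to\jp^{-1}\fin$ narrowly. The solutions $U(\tau,0)g_n$ are bounded in $L^1_{1/\jp}$. They converge vaguely, for each $\tau$, to the measure defined by \eqref{rep}, which is therefore a weak solution. By \eqref{interior} they converge in $C^\infty_{\rm loc}$ for $\tau>0$. Positivity follows from the strong maximum principle. The stated bounds follow from \eqref{Ubound}, \eqref{Mbound} and \eqref{interior}.
\end{proof}

\subsection{Local existence and uniqueness}

Let $s_1,s_2$ be two positive Lipschitz functions. Let $f_1,f_2$ be the corresponding linear solutions with datum $\fin$, and label all other quantities in the same way. Apply \eqref{test} to $f_1$ and to $f_2$ with $u=V_1(\cdot,\tau)[1/E_1(\tau)]$, and subtract:
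\[
\langle f_2(\tau)-f_1(\tau),1/E_1(\tau)\rangle=\int_0^\tau\langle f_2,(L_2-L_1)u\rangle\,d\sigma.
\]
By \eqref{As} and \eqref{testdecay}, $|(L_2-L_1)u|\le C_*|s_1-s_2|\jp^{-1}$. Also $|1/E_1-1/E_2|\le C_*|s_1-s_2|\jp^{-1}$. Therefore
\begin{equation}\label{Hlip}
|H_1(\tau)-H_2(\tau)|\le C_*\langle\fin,\jp^{-1}\rangle\sup_{[0,\tau]}|s_1-s_2|.
\end{equation}
Put $s_{\rm in}=e^{2\phi_{\rm in}}$. System \eqref{sys} is the fixed point problem for the map
\[
s\longmapsto s_{\rm in}+2\psi_{\rm in}\tau-2\int_0^\tau(\tau-\sigma)H[s](\sigma)\,d\sigma.
\]
Consider the functions on $[0,T]$ with values in $[s_{\rm in}/2,2s_{\rm in}]$ and Lipschitz constant at most $2|\psi_{\rm in}|+2$. This set is complete in the supremum norm, and $H[s]$ is uniformly bounded on it. By \eqref{Hlip} the map is a contraction of this set for small $T$. The time $T$ depends only on bounds for $s_{\rm in}^{\pm1}$, $|\psi_{\rm in}|$ and $\langle\fin,\jp^{-1}\rangle$.

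Estimate \eqref{Hlip} and Gr\"onwall's inequality give uniqueness on any interval of existence. We obtain a maximal solution on an interval $[0,\tau_\infty)$, with $s\in C^2$ positive and concave.

\subsection{The Nordstr\"om equation and global existence}

\begin{lemma}\label{clock}
We have $\tau_\infty<\infty$. There is $a\in(0,\infty)$ such that, as $\tau\to\tau_\infty$,
\begin{equation}\label{sasym}
s\sim2a(\tau_\infty-\tau),\qquad|\psi+a|\le C\sqrt s.
\end{equation}
\end{lemma}

\begin{proof}
We localize in $p$ the energy argument of \cite[Lemma~2.1]{ACP}, so that no moments are needed. Suppose $\tau_\infty=\infty$. Since $s$ is positive and concave, $\psi\ge0$. Hence
\[
(\partial_\tau+L)E=3+\psi/E\le K:=3+\psi_{\rm in}/\sqrt{s_{\rm in}},
\]
and so $V(0,\tau)E(\tau)\le E(0)+K\tau$. By \eqref{rep} and Jensen's inequality,
\[
H(\tau)\ge\int_{\R^3}\frac{\fin(dp)}{E(0,p)+K\tau}.
\]
Thus $\int_0^\infty H\,d\tau=\infty$, which contradicts $\psi\ge0$.

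So $\tau_\infty<\infty$ and $s$ is bounded above. Proposition~\ref{lin} then gives a uniform bound for $\langle f,\jp^{-1}\rangle$, whence $H\le Cs^{-1/2}$. If $s$ had a positive limit at $\tau_\infty$, the solution could be continued. Therefore $s\to0$, and concavity gives $s\ge s_{\rm in}(\tau_\infty-\tau)/\tau_\infty$. It follows that $H$ is integrable, so $\psi$ has a finite limit $-a$, with $2a\ge s_{\rm in}/\tau_\infty$. Integrating $s'=2\psi$ and $\psi'=-H$ up to $\tau_\infty$ proves \eqref{sasym}.
\end{proof}

By \eqref{sasym}, $t=\int_0^\tau d\tau'/s\to\infty$ as $\tau\to\tau_\infty$. This completes the proof of Theorem~\ref{main}(i). Note also that
\begin{equation}\label{integrable}
\int_0^{\tau_\infty}s^{-\gamma}\,d\tau<\infty\quad\text{for every }\gamma<1.
\end{equation}
From now on, constants may depend on the solution but are uniform as $\tau\to\tau_\infty$. The constant in \eqref{Ubound} has this property.

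\subsection{Uniform estimates}

Let $h=Lf=\partial_\tau f$.

\begin{lemma}\label{local}
Let $\tau_1>0$, $R>0$ and $k\ge2$. For $\tau_1\le\tau<\tau_\infty$ and $|p|\le R$,
\begin{equation}\label{locest}
|\nabla f|\le C,\qquad|\nabla^kf|\le CE^{3/2-k}.
\end{equation}
\end{lemma}

\begin{proof}
We may increase $\tau_1$, and so assume that $\psi<0$ on $[\tau_1,\tau_\infty)$. Apply Lemma~\ref{bern} with $\theta_1=0$ and $\theta_k=k-3/2$ for $2\le k\le n$. Only the powers $E^{-1}$ and $E^{-3/2}$ occur, so
\[
(\partial_\tau-L)|Y|^2\le Cs^{-3/4}|Y|^2.
\]
By \eqref{duh} and \eqref{integrable}, $|Y(\tau)|^2\le C\,U(\tau,\tau_1)|Y(\tau_1)|^2$. Since $|Y(\tau_1)|^2\le C\jp^m$ for some $m$, the right side is at most $C\jp^m$.
\end{proof}

Consequently, uniformly up to $\tau_\infty$, $h$ is bounded on compact subsets of $\R^3$, and all its derivatives are bounded on compact subsets of $\R^3\setminus\{0\}$. Hence $f(\tau)$ converges to a continuous function $f_\infty$ in the sense stated in Theorem~\ref{main}(ii). Moreover $h(\tau)\to L_0f_\infty$ locally uniformly on $\R^3\setminus\{0\}$.

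To control large momenta we use the function
\[
v=E^2\Delta f-Eh.
\]
The pair $(h,v)$ satisfies a closed system whose coupling involves no derivatives:
\begin{equation}\label{closed}
(\partial_\tau-L)h=\psi\Big(\frac h{E^2}+\frac{2v}{E^3}\Big),\qquad(\partial_\tau-L)v=\Big(1+\frac s{E^2}\Big)h+\frac{2s}{E^3}\,v.
\end{equation}
These identities are derived in the appendix. Because the coupling has order zero, we can treat all exponents $q$ at once, including $q=1$.

\begin{proposition}\label{global}
Suppose $\|f(\tau_0)\|_{q,w}<\infty$ and $\tau_0<\tau_1<\tau_\infty$. Then $h$ and $\mathbf 1_{|p|\ge2}\,\jp^{-1}\Delta f$ are bounded in $L^q_w$ on $[\tau_1,\tau_\infty)$. If $q<\infty$, then $h(\tau)\to L_0f_\infty$ in $L^q_w$.
\end{proposition}

\begin{proof}
Let $\tilde h=(1-\chi_1)h$ and $\tilde v=(1-\chi_1)v$. By \eqref{closed} and Lemma~\ref{local},
\[
|(\partial_\tau-L)\tilde h|+|(\partial_\tau-L)\tilde v|\le C\big(|\tilde h|+\jp^{-3}|\tilde v|+\mathbf 1_{|p|\le2}\big).
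\]
The quantity $n(\tau)=\|\tilde h\|_{q,w}+\|\tilde v\|_{q,w\jp^{-3}}$ is locally bounded on $[\tau_1,\tau_\infty)$ by Proposition~\ref{lin}. Apply \eqref{duh} to both functions, and use \eqref{Ubound} with the weights $w$ and $w\jp^{-3}$. We obtain
\[
n(\tau)\le Cn(\tau_1)+C\int_{\tau_1}^\tau(n+1)\,d\sigma.
\]
Thus $n$ is bounded. The first assertion follows, because $h$ is locally bounded and $\Delta f=v/E^2+h/E$.

Now let $q<\infty$. By dominated convergence, $h\to L_0f_\infty$ in $L^q_{\rm loc}$. It remains to show that the tails are uniformly small. Given $\varepsilon>0$, formula \eqref{duh} provides $\tau'<\tau_\infty$ such that
\[
\|\tilde h(\tau)-U(\tau,\tau')\tilde h(\tau')\|_{q,w}\le\varepsilon\qquad\text{for }\tau'\le\tau<\tau_\infty.
\]
Choose $g\in C_c^\infty$ with $\|\tilde h(\tau')-g\|_{q,w}\le\varepsilon$. By \eqref{Ubound}, $U(\tau,\tau')g$ is bounded in $L^q_{w\jp}$. Hence $\|\mathbf 1_{|p|\ge R}\,\tilde h(\tau)\|_{q,w}\le C\varepsilon+C(g)/R$, as required.
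\end{proof}

\subsection{Non-vanishing of the limit}

\begin{lemma}\label{harnack}
For every $\tau_0\in(0,\tau_\infty)$ there is $C$ such that $f(\tau_0,p)\le Cf_\infty(p)$ for all $p\in\R^3$.
\end{lemma}

\begin{proof}
Fix $p_0$ and use the coordinates $y$ on $O(p_0)$. As shown in the appendix, the coefficients of $L$ in these coordinates are bounded above uniformly in $p_0$ and $\tau<\tau_\infty$. So there is $\lambda>0$, independent of $p_0$ and $\tau_1$, such that
\begin{equation}\label{barrier}
\beta=\tfrac1{16}-|y|^2-\lambda(\tau-\tau_1)
\end{equation}
is a subsolution for $|y|\le1/4$. Choose $\tau_1\in(\tau_0,\tau_\infty)$ with $\lambda(\tau_\infty-\tau_1)\le1/32$.

On $[0,\tau_1]$ the equation is uniformly parabolic in $y$. The parabolic Harnack inequality \cite{Li} therefore gives $f(\tau_1,\cdot)\ge c\,f(\tau_0,p_0)$ for $|y|\le1/4$, with $c>0$ independent of $p_0$. Since $\beta\le0$ for $|y|=1/4$, the comparison principle yields $f\ge c\,f(\tau_0,p_0)\,\beta$ for $\tau\ge\tau_1$. At $y=0$ we have $\beta\ge1/32$, and we let $\tau\to\tau_\infty$.
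\end{proof}

In particular $f_\infty>0$. The equivalence in Theorem~\ref{main}(iii) follows from this lemma, Proposition~\ref{lin} and Fatou's lemma. The last two sentences of (iii) follow from Proposition~\ref{lin}.

We also claim that
\begin{equation}\label{nonzero}
L_0f_\infty\not\equiv0\quad\text{on }\R^3\setminus\{0\}.
\end{equation}
Otherwise $f_\infty=c_1+c_2|p|^{-2}$ along each ray from the origin. Continuity at the origin then forces $f_\infty\equiv f_\infty(0)>0$. This is impossible, since $f_\infty\in L^1_{1/\jp}$.

\subsection{Asymptotic behavior}

Assume $\|f_\infty\|_{q,w}<\infty$. We have $f_\infty-f(\tau)=\int_\tau^{\tau_\infty}h\,d\sigma$. By Proposition~\ref{global}, its norm in $L^q_w$ is at most $C(\tau_\infty-\tau)$. Moreover
\begin{equation}\label{tauexp}
f_\infty-f(\tau)=(\tau_\infty-\tau)\big(L_0f_\infty+o(1)\big).
\end{equation}
This holds locally uniformly on $\R^3\setminus\{0\}$, and in $L^q_w$ if $q<\infty$. By \eqref{nonzero}, the norm is therefore at least $C^{-1}(\tau_\infty-\tau)$ near $\tau_\infty$.

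Taking $g=1$ in \eqref{rep} shows that mass is conserved. The case $q=1$, $w=1$ then gives $\int f_\infty\,dp=\fin(\R^3)$, whether this is finite or not.

Convergence in $L^1_{1/\jp}$ and locally uniform convergence imply $H\to\kappa\in(0,\infty)$. Hence
\[
\dot\phi+a=\int_\tau^{\tau_\infty}H\,d\sigma=(\kappa+o(1))(\tau_\infty-\tau),\qquad\tau_\infty-\tau\sim\frac{e^{2\phi}}{2a}.
\]
Since $\dot\phi\to-a$, the function $e^{2\phi}$ is integrable in $t$. So $\phi+at$ has a finite limit $b$, and $\tau_\infty-\tau\sim e^{2(b-at)}/(2a)$. Integrating $\dot\phi+a$ over $(t,\infty)$ gives \eqref{field}. Substituting for $\tau_\infty-\tau$ in the bounds above and in \eqref{tauexp} gives \eqref{rate} and \eqref{expansion}. Theorem~\ref{main} is proved.\qed

\section{Properties of the long time limit}\label{sec:limit}

In this section $(f,\phi)$ is a solution as in Theorem~\ref{main}. We first determine the regularity of $f_\infty$ at the origin.

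\begin{theorem}\label{reg}
For $t\ge1$, $\nabla^2f$ is bounded on compact sets, uniformly in $t$. The limit $f_\infty$ belongs to $C^{1,1}_{\rm loc}(\R^3)$, and
\begin{equation}\label{sing}
f_\infty(p)+\frac3a\,|p|\;p\cdot\nabla f_\infty(0)\in C^2(\R^3).
\end{equation}
Thus $f_\infty\in C^2(\R^3)$ if and only if $\nabla f_\infty(0)=0$. If $\fin$ is concentrated on the half-space $\{p^1>0\}$, then $\partial_{p^1}f_\infty(0)>0$, so $f_\infty\notin C^2(\R^3)$.
\end{theorem}

\begin{proof}
We work on a ball $|p|\le R$, with $\tau$ near $\tau_\infty$. By \eqref{locest} and \eqref{Ahom}, $|\nabla h|\le C/E\le Cs^{-1/2}$. So $\nabla f$ converges uniformly. With $\xi=\nabla f_\infty(0)$ we have $|\nabla f(\tau,0)-\xi|\le C\sqrt s$. Since $|\nabla^2f|\le C|p|^{-1/2}$, it follows that $|\nabla f(\tau,p)-\xi|\le CE^{1/2}$.

Differentiate $h=D:\nabla^2f+B\cdot\nabla f$ twice. Every term is $O(E^{-3/2})$, except the one in which both derivatives fall on $B$. In that term we may replace $\nabla f$ by $\xi$, with an error of the same size. Thus
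\[
\nabla^2h=\nabla^2(B\cdot\xi)+O(E^{-3/2}).
\]
Let $\zeta=f+\frac3aE\,p\cdot\xi$. Then $\partial_\tau\zeta=h+\frac\psi aB\cdot\xi$, and \eqref{sasym} gives
\[
|\partial_\tau\nabla^2\zeta|\le C|\psi+a|\,E^{-2}+CE^{-3/2}\le Cs^{-3/4}.
\]
By \eqref{integrable}, $\zeta$ converges in $C^2$, which proves \eqref{sing}. The second derivatives of $E\,p\cdot\xi$ are uniformly bounded, and hence so are those of $f$. The function $|p|\,p\cdot\xi$ is $C^{1,1}$, and it is $C^2$ only if $\xi=0$.

Now let $\fin$ be concentrated on $\{p^1>0\}$. The function $u(\tau,p)=f(\tau,p)-f(\tau,-p^1,p^2,p^3)$ solves the linear equation and vanishes on $\{p^1=0\}$. It is nonnegative on $\{p^1>0\}$: for data in $C_c^\infty(\{p^1>0\})$ this is the maximum principle, and the general case follows by the approximation in Proposition~\ref{lin}. By the strong maximum principle and Hopf's lemma, for each $\tau_1>0$ there is $c>0$ with $u(\tau_1,p)\ge c\,p^1$ on $\{|p|\le1/4,\ p^1\ge0\}$.

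Take $\beta$ from \eqref{barrier} with $p_0=0$, so that $y=p$. Then
\[
(\partial_\tau-L)(p^1\beta)=p^1\big(-\lambda+L|p|^2+4E-3\beta/E\big).
\]
For large $\lambda$ this is nonpositive on $\{\beta>0,\ p^1>0\}$. Choose $\tau_1$ with $\lambda(\tau_\infty-\tau_1)\le1/32$. Comparison on this region gives $u\ge c\,p^1\beta$. Hence $2\,\partial_{p^1}f(\tau,0)\ge c/32$ for all $\tau\ge\tau_1$.
\end{proof}

The ultra-relativistic limit in \cite[Theorem~3.1]{ACP} is computed ray by ray. For data supported in $\{p^1>0\}$ it vanishes on $\{p^1<0\}$, so it cannot equal $f_\infty$.

Theorem~\ref{reg} also removes the growth in time from the second derivative bound of \cite{ACP}. Under weighted $H^2$ assumptions on $\fin$, with an exponent $\delta>1/2$, it is shown there that
\[
\int\jp^{2\delta}|\nabla f|^2\,dp+(1+t)^{-1}\int\jp^{2\delta+2}|\nabla^2f|^2\,dp\le C.
\]
Apply Lemma~\ref{bern} with $(\theta_1,\theta_2)=(0,1)$, starting from a time after which $\psi<0$. It gives $(\partial_\tau-L)|Y|^2\le Cs^{-1/2}|Y|^2$. By \eqref{duh}, \eqref{Ubound} and \eqref{integrable}, the integral $\int\jp^{2\delta}(|\nabla f|^2+E^2|\nabla^2f|^2)\,dp$ stays bounded. Since $\nabla^2f$ is bounded for $|p|\le1$, the factor $(1+t)^{-1}$ can be dropped.

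Our last result says that no information is lost as $t\to\infty$. The proof adapts the Dirichlet quotient method for backward uniqueness \cite{BT,Gh} to a coupled system that degenerates at the final time.

\begin{theorem}\label{inj}
On the set of all data with $\fin\ne0$ satisfying \eqref{data}, the map
\[
(\fin,\phi_{\rm in},\psi_{\rm in})\longmapsto(f_\infty,a,b)
\]
is injective.
\end{theorem}

\begin{proof}
Consider two solutions with the same $(f_\infty,a,b)$. Translate $\tau$ separately for each, so that solution $i$ is defined on $[-T_i,0)$. Fix $-\min(T_1,T_2)<\tau_*<\tau_0<0$ and let $J=[\tau_0,0)$. On $J$ both $s_i$ are comparable to $|\tau|$. Below, $\Gamma$ is formed with $s_1$.

\emph{Step 1: a criterion.} Let $F$ and $\varpi$ be admissible weights with $\int\varpi F^2\,dp<\infty$, and suppose that $f_i(\tau_*)\le CF$. Apply Propositions~\ref{lin} and~\ref{global} with $q=\infty$ and $w=1/F$, together with Theorem~\ref{reg}. They give
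\begin{equation}\label{dom}
f_i+|h_i|+\jp^{-1}|\Delta f_i|\le CF\quad\text{on }J,
\end{equation}
and $N[f_i]\le C_*F$ on compact subintervals of $J$. The latter bound justifies the differentiations and integrations by parts below.

Put $u=f_1-f_2$, $\eta=s_1-s_2$ and $z=\psi_1-\psi_2$. Regard $X=(u,\eta,z)$ as an element of the Hilbert space $L^2(\varpi\,dp)\times\R^2$. By dominated convergence, $\|X\|\to0$ as $\tau\to0$. We claim that $X=0$ on $J$, provided that
\begin{equation}\label{crit}
|H_1-H_2|\le C|\tau|^{-1/4}\|X\|\quad\text{on }J.
\end{equation}
Define
\[
\cA X=\big(-\varpi^{-1}\nabla\cdot(\varpi D_1\nabla u),\,0,\,0\big),\qquad Q=(\cA X,X)=\int\varpi\,\Gamma(u)\,dp.
\]
Then $X'+\cA X=\mathcal R$, where
\[
\mathcal R=\big((L_1-L_2)f_2-\Gamma(\log\varpi,u),\ 2z,\ H_2-H_1\big).
\]
From \eqref{AL} and \eqref{dom},
\[
|(L_1-L_2)f_2|=|\eta|\,\Big|\frac{\Delta f_2}{E_1}-\frac{h_2}{E_1(E_1+E_2)}\Big|\le C|\eta|\,F\,(1+E_1^{-2}).
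\]
We have $\int E_1^{-4}\,dp=Cs_1^{-1/2}$, and $\Gamma(\log\varpi)\le C$ by \eqref{Aw}. Together with \eqref{crit}, this gives
\[
\|\mathcal R\|^2\le C|\tau|^{-1/2}\big(\|X\|^2+Q\big).
\]
By \eqref{As}, $\partial_\tau D_1\le2\max(\psi_1,0)\,D_1/s_1\le CD_1$, because $\psi_1<0$ near $\tau=0$. Hence $Q'\le2(\cA X,X')+CQ$.

Suppose that $X\ne0$ at some point of $J$. Until $X$ first vanishes, set $\Lambda=Q/\|X\|^2$. Since $((\cA-\Lambda)X,X)=0$,
\[
\Lambda'\le C\Lambda+\frac{2((\cA-\Lambda)X,\mathcal R)-2\|(\cA-\Lambda)X\|^2}{\|X\|^2}\le C\Lambda+\frac{\|\mathcal R\|^2}{2\|X\|^2}\le C|\tau|^{-1/2}(1+\Lambda).
\]
So $\Lambda$ is bounded, and
\[
(\log\|X\|)'=-\Lambda+\frac{(\mathcal R,X)}{\|X\|^2}\ge-C|\tau|^{-1/4}.
\]
Thus $\|X\|$ stays bounded away from zero up to $\tau=0$. This contradiction proves the claim.

\emph{Step 2: the fields coincide.} The operator $L$ commutes with rotations, and $H$ depends only on the spherical average $\bar f$ of $f$. Hence $(\bar f_i,s_i,\psi_i)$ are solutions of \eqref{sys} with equal limits.

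Write $g(\rho)=\bar f_1(\tau_*)+\bar f_2(\tau_*)$. By Proposition~\ref{lin}, $N[\bar f_i](\tau_*)\in L^1_{1/\jp}$. For $\rho\ge2$, the measure $\jp^{-1}dp$ is comparable to $\rho^3d\rho$ on radial functions, and $\Gamma(g)^{1/2}$ is comparable to $|\partial_\rho g|$. Therefore $\int_2^\infty(g+|\partial_\rho g|)\rho^3\,d\rho<\infty$. Define
\[
F(\rho)=e^{-\rho}+\int_2^\infty\frac{(g+|\partial_\rho g|)(r)}{\cosh(\rho-r)}\,dr.
\]
This weight is admissible and satisfies $\int F\jp^{-1}dp<\infty$. Moreover $g\le CF$, because $g(\rho)\le\int_\rho^{\rho+1}(g+|\partial_\rho g|)\,dr$.

Take $\varpi=1/(\jp F)$ and apply Step 1 to the averages. By the Cauchy-Schwarz inequality and $E_1^2\ge s_1^{1/4}|p|^{3/2}$,
\[
|H_1-H_2|\le\int\frac{|u|}{|p|}\,dp+|\eta|\int\frac{\bar f_2}{E_1^2|p|}\,dp\le\|X\|\Big(\int\frac{\jp F}{|p|^2}\,dp\Big)^{1/2}+\frac{C|\eta|}{s_1^{1/4}}\int\frac F{|p|^{5/2}}\,dp.
\]
Both integrals on the right are finite, so \eqref{crit} holds. We conclude that $s_1=s_2$ on $J$.

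\emph{Step 3: the solutions coincide.} Now $H_1=H_2$ on $J$, so \eqref{crit} is trivial. By Proposition~\ref{lin}, $f_i(\tau_*)\le C\jp^{3/2}$. Step 1 with $F=\jp^{3/2}$ and $\varpi=\jp^{-7}$ gives $f_1=f_2$ on $J$. Since $\tau_0$ was arbitrary, the solutions agree for all $\tau>-\min(T_1,T_2)$.

The physical times satisfy $t_i'=1/s$, so $t_1-t_2$ is constant. This constant is zero, because $\frac12\log s+at_i\to b$ for both $i$. As $t_i$ vanishes exactly at $\tau=-T_i$, we get $T_1=T_2$. By continuity the initial data agree.
\end{proof}

\begin{corollary}
If two solutions have the same limit $f_\infty$ and $\nabla f_\infty(0)\ne0$, then one is a time translate of the other.
\end{corollary}

\begin{proof}
By \eqref{sing}, $f_\infty$ determines $a$. Translating a solution forward by $t_0\geq0$ replaces $b$ by $b-at_0$. So we may assume that the values of $b$ agree, and Theorem~\ref{inj} applies.
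\end{proof}

We do not know whether the condition $\nabla f_\infty(0)\ne0$ can be removed.

\appendix
\section{Appendix: Computations with the diffusion matrix}

\paragraph{Basic identities.}
The matrix $D$ has the eigenvalue $E$ in the direction of $p$ and the double eigenvalue $s/E$ on the orthogonal plane. Hence
\begin{equation}\label{Abasic}
Dp=Ep,\qquad\operatorname{tr}D\le3E,\qquad LE=3,\qquad\Gamma(E)\le E,\qquad\partial_\tau E=\psi/E.
\end{equation}
The functions $D$, $B$ and $D^{1/2}=E^{-1/2}\big(\sqrt s\,I+p\otimes p/(\sqrt s+E)\big)$ are homogeneous in $(\sqrt s,p)$ of degrees $1$, $0$ and $1/2$. Thus
\begin{equation}\label{Ahom}
|\nabla^kD|\le C_kE^{1-k},\qquad|\nabla^kB|\le C_kE^{-k},\qquad|\nabla^kD^{1/2}|\le C_kE^{1/2-k}.
\end{equation}
Differentiating the eigenvalues of $D$, and the formula for $B$, with respect to $s$ gives
\begin{equation}\label{As}
0\le\partial_sD\le D/s,\qquad|\partial_sD|\le C/E,\qquad|\partial_sB|\le C/E^2.
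\end{equation}
For a symmetric matrix $Z$ we have $\partial_{p^l}D:Z=2(Zp)_l/E-(D:Z)\,p_l/E^2$. Also $|Zp|^2\le E\operatorname{tr}(ZDZ)$ and $|D:Z|^2\le\operatorname{tr}D\,\operatorname{tr}(ZDZ)$. Therefore
\begin{equation}\label{Aol}
|\partial_{p^l}D:Z|\le4E^{-1/2}\big(\operatorname{tr}(ZDZ)\big)^{1/2}.
\end{equation}
If $s$ is bounded above, then $E\le C\jp$, and so $\Gamma(\rho)+|L\rho|\le C$. By the chain rule, every admissible weight satisfies
\begin{equation}\label{Aw}
|Lw|\le Cw,\qquad\Gamma(\log w)\le C.
\end{equation}

\paragraph{Adapted coordinates.}
Let $e=\langle p_0\rangle$. The matrix $G=G(p_0)$ has eigenvalues $e^{1/2},e^{-1/2},e^{-1/2}$. On $O(p_0)$ we have $|p-p_0|\le e^{1/2}/2$. Hence $\jp$ is comparable to $e$ and $|\rho(p)-\rho(p_0)|\le C$. In particular, an admissible weight varies by a bounded factor on $O(p_0)$.

In the variable $y$ the coefficients of $L$ are
\[
\tilde D=G^{-1}DG^{-1}=\frac eE\Big(\frac seG^{-2}+\omega\otimes\omega\Big),\qquad\tilde B=G^{-1}B=\frac{3\sqrt e}E\,\omega,\qquad\omega=\frac{p_0}e+\frac y{\sqrt e}.
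\]
The matrix $G^{-2}/e$ has eigenvalues $e^{-2},1,1$. If $s$ lies in a compact subset of $(0,\infty)$, then $e/E$ and its derivatives in $(y,s)$ are bounded uniformly in $p_0$. The same is then true of $\tilde D$ and $\tilde B$. Since $\det\tilde D=s^2e/E$ is bounded below, $\tilde D$ is uniformly elliptic.

If $s$ is only bounded above, then $D\le C\,D|_{s=1}$ by \eqref{As}, and $B\otimes B\le9\,D|_{s=1}$. So $\tilde D$ and $\tilde B$ remain bounded, as used in Lemma~\ref{harnack}.

The volume of $O(p_0)$ is a constant times $e^{-1/2}$, which gives the second bound in \eqref{Mbound}. If $p\in O(p_0)$, the ellipticity of $\tilde D$ at $s=1$ gives $|G(p)^{-1}(p-p_0)|\le C$. Hence the set $\{p_0:p\in O(p_0)\}$ has volume at most $C\jp^{-1/2}$. The first bound in \eqref{Mbound} now follows from Jensen's inequality and Fubini's theorem.

\paragraph{Derivation of \eqref{closed}.}
Let $S=p\cdot\nabla$. Then
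\begin{equation}\label{AL}
L=E^{-1}\big(s\Delta+S^2+2S\big).
\end{equation}
The spherical Laplacian $\Omega=|p|^2\Delta-S^2-S$ commutes with $L$. By \eqref{AL},
\[
v=E^2\Delta f-Eh=\Omega f-Sf,\qquad\frac{\Delta f}E=\frac v{E^3}+\frac h{E^2}.
\]
Differentiating \eqref{AL} in $\tau$ gives
\[
(\partial_\tau-L)h=(\partial_\tau L)f=2\psi\,\frac{\Delta f}E-\psi\,\frac h{E^2}=\psi\Big(\frac h{E^2}+\frac{2v}{E^3}\Big).
\]
Finally, $[S,\Delta]=-2\Delta$ and $S(1/E)=-|p|^2/E^3$. Hence
\[
(\partial_\tau-L)v=-[S,L]f=\frac{|p|^2}{E^2}\,h+2s\,\frac{\Delta f}E=\Big(1+\frac s{E^2}\Big)h+\frac{2s}{E^3}\,v.
\]

\end{document}
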